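\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Exact critical field for the demagnetization of a trapped dipolar spin-3 condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chromium condensate loses its polarization when spin-dependent interactions overcome the Zeeman energy. The critical field has so far been obtained numerically, mostly with a single spatial mode and without dipolar forces. Here, we determine it within the full seven-component dipolar Gross-Pitaevskii theory. An energy inequality, proved for any trap and any wave function, reduces the problem to two linear eigenvalues. They give the exact threshold whenever the dipolar field of the polarized cloud is parallel to the applied field, as in tubes and layers, and the transition is then continuous. In other traps they bound the depolarization at all times, and we obtain an exact local criterion in the Thomas-Fermi limit. Dipolar forces change the threshold by a factor of 2.4 between a tube and a layer of equal density.
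\end{abstract}


\maketitle

In a spinor Bose-Einstein condensate (BEC), the magnetic order results from a competition between the Zeeman effect and spin-dependent collisions \cite{reviews}. For $S=3$ chromium, dipole-dipole interactions free the magnetization, so that this competition can be observed directly. Pasquiou \textit{et al.} \cite{pasquiou} found that a BEC of density $n$, prepared in $m_S=-3$, depolarizes below a field which they compared to
\begin{equation}
g_S\mu_B B_c\approx 0.7\,\frac{2\pi\hbar^2(a_6-a_4)n}{m},
\label{old}
\end{equation}
where $a_F$ is the scattering length for total spin $F$.

This formula comes from the phase diagram of Diener and Ho \cite{diener}. Like those of \cite{santos,makela}, it relies on numerical minimization with one spatial mode shared by all components. These works identified the phases bordering the ferromagnet, in which $m_S=+2$ or $+3$ is populated. They also noted that dipolar forces shift one single-mode coupling constant, but treated this effect as minor. Later simulations revealed phase separation in a trap \cite{he} and followed the quench dynamics \cite{resonant}, while a local, non-dipolar threshold remained the working criterion \cite{resonant,distillation}. Rigorous results exist at prescribed magnetization \cite{lin,spinF}, but we know of none for the present transition. A linear stability analysis cannot settle it, since a distant spin state, a domain or a texture could take over first.

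In this article, we bound the energy of all such competitors at once. We obtain $B_c$ with the trap, the kinetic energy, the dipolar interaction and the four scattering lengths included. The main tool is a new inequality for spin-3 spinors. All our statements concern mean-field theory at zero temperature.

We label the components $\psi_k$ of the order parameter $\Psi$ by $k=m_S+3$, and write $x_k=|\psi_k|^2$. The density is $n=\sum x_k$, with $\int n=N$, and the spin density is $\vec s=\Psi^\dagger\vec S\Psi$. Depolarization is measured by $K=s_z+3n=\sum kx_k$ and by $\mathcal K=\int K$. With $p=g_S\mu_BB$, the energy is
\begin{multline}
E[\Psi]=\int\Big[\frac{\hbar^2}{2m}|\nabla\Psi|^2+Vn+pK+\frac Q2\Big]\\
+\frac12\int\vec s\cdot\mathcal D\vec s .
\label{E}
\end{multline}
The potential $V$ is smooth and spin-independent. Each direction is either confined or periodic, and at least one is confined. The dipolar operator $\mathcal D$ multiplies Fourier components by $g_d(3q_iq_j/q^2-\delta_{ij})$, where $g_d=\mu_0(g_S\mu_B)^2/3$. Hence $\mathcal D\ge-g_d$, which is the positivity of the stray-field energy used in micromagnetics \cite{brown}.

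The contact term is $Q=\sum_Fg_FP_F$, where $g_F=4\pi\hbar^2a_F/m$ and $P_F$ is the squared norm of the spin-$F$ part of $\Psi\otimes\Psi$. We set $|\Theta|^2=7P_0$. Since $n^2=\sum P_F$ and $|\vec s|^2=9P_6-2P_4-9P_2-12P_0$,
\begin{equation}
Q=c_0n^2+c_1|\vec s|^2+77G\,P_4+H|\Theta|^2,
\label{Q}
\end{equation}
with $c_0=(g_6+g_2)/2$, $c_1=(g_6-g_2)/18$, $77G=g_4-(7g_6+11g_2)/18$ and $7H=g_0+(g_6-7g_2)/6$. Moving one atom of a uniform polarized gas to $k=5$ or $6$ saves a contact energy $k\lambda_kn$, where, with $\Delta_F=g_6-g_F$,
\begin{equation}
\begin{split}
\lambda_5&=3c_1-6G=\tfrac{6}{77}\Delta_4+\tfrac{5}{42}\Delta_2,\\
\lambda_6&=3c_1-\tfrac32G-\tfrac13H\\
&=\tfrac{3}{154}\Delta_4+\tfrac{25}{252}\Delta_2+\tfrac1{21}\Delta_0 .
\end{split}
\label{lambda}
\end{equation}
These coefficients also follow from the two-component energies of \cite{santos,makela}. We define $\lambda=\max(\lambda_5,\lambda_6)$, $\Lambda=\lambda-3g_d$ and $g'=g_6-9g_d$, and assume
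\begin{equation}
\begin{gathered}
G>0,\qquad H\le24G,\qquad g'>0,\\
\Lambda-3\Lambda^2/g'-12G>0 .
\end{gathered}
\label{hyp}
\end{equation}

Chromium meets these conditions. We express lengths in Bohr radii $a_B$ and couplings in units of $4\pi\hbar^2a_B/m$. Then $a_6=102.5$, $a_4=64\pm4$ \cite{relax}, $a_2=-7\pm20$ \cite{werner}, $a_0=13.5^{+11}_{-10.5}$ \cite{depaz} and $g_d=1.68$. The central values give $G=0.369$, $H=15.0\,G$, $\lambda_5=16.04$ and $\lambda_6=15.85$. At this $a_6$, eq.~(\ref{hyp}) holds in the whole box spanned by the three error bars. Indeed its last expression is concave in $(a_0,a_2,a_4)$ for either choice $\lambda=\lambda_{5,6}$, and the others are linear. At the eight corners, the last expression exceeds $0.1$, $G>0.15$ and $H<23.9\,G$.

We now state our main result. Let $\Psi_0=(\phi,0,\dots,0)$ minimize $E$ among polarized states. Because $g'>0$, this scalar problem is strictly convex in the density and has a unique positive solution \cite{bao}. We write $n_0=\phi^2$, $\vec s_0=-3n_0\vec e_z$, and $\vec b=\mathcal D\vec s_0$ for its dipolar field. The Gross-Pitaevskii equation is $\hat h\phi=0$, with
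\[
\hat h=-\frac{\hbar^2\nabla^2}{2m}+V+g_6n_0-3b_z-\mu ,
\]
and $\hat h\ge0$ since $\phi$ has no node. We define $p_c=g_S\mu_BB_c$ by two linear eigenvalue problems:
\begin{equation}
\begin{gathered}
p_c=\max(p_5,p_6),\\
p_k=\max_{\|u\|=1}\big\langle u\big|\,\lambda_kn_0-b_z-\hat h/k\,\big|u\big\rangle ,
\end{gathered}
\label{pc}
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm. \textit{Under conditions (\ref{hyp}), every $N$-atom state satisfies, in every field,}
\begin{multline}
E[\Psi]-E[\Psi_0]\ \ge\ (p-p_c)\,\mathcal K\\
+\frac\kappa2\|\vec s-\vec s_0\|^2+\int\vec b_\perp\cdot\vec s_\perp .
\label{main}
\end{multline}
\textit{Conversely, for $p<p_c$ there are states with $\vec s_\perp=0$ and $E[\Psi]<E[\Psi_0]$.} Here $\perp$ denotes the $x,y$ components. The constant $\kappa>0$ depends only on the couplings, and $\kappa=1.6$ is allowed at the central values. The proof is given in Methods 1 to 3.

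Suppose first that $\vec b_\perp=0$. Then \textit{the polarized BEC is the ground state if and only if $B\ge B_c$}. It is unique up to a phase, even at $B_c$, because $\vec s=\vec s_0$ implies $\mathcal K=0$. Below $B_c$, eq.~(\ref{main}) and $\mathcal K\le6N$ show that any ground state obeys
\[
\|\vec s-\vec s_0\|^2\le12N(p_c-p)/\kappa .
\]
The spin density therefore cannot jump at the transition.

This case includes every trap if dipolar forces are neglected. With dipolar forces, it includes every potential $V(x,y)$, such as a 2D lattice of any depth with tubes along the field, for which $\vec b=3g_dn_0\vec e_z$. It also includes every potential $V(z)$, for which $\vec b=-6g_dn_0\vec e_z$. Tunneling and inter-site dipolar couplings are fully retained, and the competing states need not have the symmetry of the trap.

The proof also applies when the transverse motion is frozen in a mode $\chi$, since the $g_F$ and the lower bound on $\mathcal D$ are then all multiplied by $\int|\chi|^4$. Consider a uniform circular tube parallel or perpendicular to the field, or a uniform layer normal to it. By symmetry $\vec b_\perp$ averages to zero over $\chi$, and $q_z^2/q^2$ averages to the demagnetizing factor $N_z=0$, $1/2$ or $1$, respectively. The optimal $u$ is constant, so that, exactly,
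\begin{equation}
g_S\mu_BB_c=\big[\lambda-3g_d(1-3N_z)\big]\,\bar n ,
\label{closed}
\end{equation}
with $\bar n=\int n_0^2/N$. For chromium the bracket is $11.0$, $18.6$ and $26.1$. Dipolar forces thus shift $B_c$ by $-31\%$, $+16\%$ and $+63\%$.

In a generic 3D trap $\vec b_\perp$ does not vanish. It is proportional to the coupling $\Gamma$ of \cite{pasquiou}, and it tilts the spins slightly at any field. We bound the last term of eq.~(\ref{main}) either by $|\vec s_\perp|^2\le9n^2-s_z^2\le6nK$ and the Cauchy-Schwarz inequality, or by completing the square with the $\kappa$ term. For $p>p_c$, every state with $E\le E[\Psi_0]$ then has
\begin{equation}
\mathcal K\le\min\left\{\frac{6N\max|\vec b_\perp|^2}{(p-p_c)^2},\ \frac{\|\vec b_\perp\|^2}{2\kappa(p-p_c)}\right\}.
\label{round}
\end{equation}
This applies to the ground state. It also applies at all times when $\Psi_0$ evolves in a decreasing field which stays above $B_c$, because $dE/dt=\dot p\,\mathcal K\le0$ and $E[\Psi_0]$ is independent of $p$.

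For a nearly spherical chromium cloud, eq.~(\ref{round}) is weak close to $B_c$. The tilt can however be treated exactly in the Thomas-Fermi limit, where the kinetic energy is dropped. Consider a stationary texture $\Psi_*$ whose spins are fully stretched against the total local field $\vec f=p\,\vec e_z+\mathcal D\vec s_*$:
\begin{equation}
\vec s_*=-3n_*\vec f/|\vec f|,\qquad g_6n_*=(\mu-V+3|\vec f|)_+ .
\label{texture}
\end{equation}
\textit{In any trap, such a texture is a Thomas-Fermi ground state if and only if}
\begin{equation}
|\vec f(\vec r)|\ge\lambda\,n_*(\vec r)\quad\text{almost everywhere}
\label{TF}
\end{equation}
(see Methods 1). To first order in $g_d$, a harmonic cloud first violates this condition at its center. This gives eq.~(\ref{closed}) again, with $\bar n$ replaced by the peak density $n_p$ and $N_z$ the demagnetizing factor of the ellipsoid.

These results explain the coefficient in eq.~(\ref{old}). With the values $(a_6,a_4,a_2)=(112,58,-7)$ used in \cite{diener}, one finds $2\lambda_5/\Delta_4=0.68$. But $B_c$ is not proportional to $a_6-a_4$: with the present values, $81\%$ of $\lambda_5$ comes from $a_6-a_2$. Moreover, the choice $u\propto\phi$ in eq.~(\ref{pc}) gives the single-mode threshold, which is therefore always a lower bound.

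We finally give estimates for the parameters of \cite{pasquiou}. Without dipolar forces, a harmonic approximation to eq.~(\ref{pc}) in a large cloud yields
\[
p_k\simeq\lambda_kn_p-\frac\hbar2\sqrt{\frac{\lambda_k}{kg_6}}\,(\omega_x+\omega_y+\omega_z).
\]
For $n_p=3.5\times10^{14}$ cm$^{-3}$ and frequencies $(320,400,550)$ Hz, the zero-point term lowers $B_c$ from $0.26$ to $0.22$ mG. For an isolated tube with $\bar n=10^{15}$ cm$^{-3}$, half the quoted peak density, eq.~(\ref{closed}) gives $0.51$ mG in a parallel field and $0.86$ mG in a perpendicular one. The measured widths, $0.4$ and $1.2$ mG, are larger, and no dependence on orientation was seen. This suggests that they do not directly measure the zero-temperature mean-field threshold. Indeed $k_BT$ was equivalent to about $0.7$ mG, and each tube held only 40 atoms.

In conclusion, eq.~(\ref{pc}) replaces the numerical estimate (\ref{old}) by a threshold proved against all competing states. It is exact when $\vec b_\perp=0$, while eq.~(\ref{TF}) is exact in the Thomas-Fermi limit. When the transverse field and the kinetic energy both matter, we obtain bounds and do not claim a sharp transition. Thermal and quantum fluctuations are not treated, nor is the rate of demagnetization below $B_c$, which involves dipolar resonances \cite{resonant}. A direct test would be to rotate the field around a cold, weakly interacting tube, for which $B_c$ should change by a factor of 1.7.

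\section{Methods}

\subsection{From a local inequality to the critical field}

We expand the dipolar energy around $\vec s_0$, and use $\hat h\phi=0$ and $\int n=\int n_0$. With $\vec\sigma=\vec s-\vec s_0$ and $R=Q-2g_6n_0n+g_6n_0^2$, this gives the identity
\begin{multline}
E[\Psi]-E[\Psi_0]=\sum_k\langle\psi_k|\hat h|\psi_k\rangle+\frac12\int\vec\sigma\cdot\mathcal D\vec\sigma\\
+\int\Big[(p+b_z)K+\vec b_\perp\cdot\vec s_\perp+\frac R2\Big].
\label{id}
\end{multline}
We prove in Methods 2 and 3 that, for every spinor and every $n_0\ge0$,
\begin{equation}
R\ge(g_d+\kappa)|\vec\sigma|^2-2n_0(\lambda K-\delta x_6),
\label{local}
\end{equation}
where $\delta=6(\lambda-\lambda_6)\ge0$. Since $\mathcal D\ge-g_d$, the right side of eq.~(\ref{id}) is at least
\[
\sum_k\langle\psi_k|A_k|\psi_k\rangle+\frac\kappa2\|\vec\sigma\|^2+\int\vec b_\perp\cdot\vec s_\perp .
\]
Here $A_k=\hat h+k(p+b_z-\lambda n_0)$ for $k\le5$, and $A_6$ has $\lambda_6$ in place of $\lambda$.

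By eq.~(\ref{pc}), $A_6\ge6(p-p_6)$. Let $j\in\{5,6\}$ be such that $\lambda_j=\lambda$. Then $A_j\ge j(p-p_j)$, and for $k\le5$
\[
A_k=(1-k/j)\,\hat h+(k/j)A_j\ge k(p-p_j).
\]
Thus $A_k\ge k(p-p_c)$ for all $k$, which is eq.~(\ref{main}).

For the converse, choose $k\in\{5,6\}$ with $p_k=p_c$, and let $u$ be the maximizer in eq.~(\ref{pc}). Take $\psi_0=\sqrt{1-\epsilon^2}\,\phi$ and $\psi_k=\epsilon\sqrt N u$, the other components being zero. Then $\vec s_\perp=0$ and $\vec\sigma=O(\epsilon^2)$. Equations (\ref{Q}) and (\ref{CG}) give $Q=g_6x_0^2+2(g_6-k\lambda_k)x_0x_k+O(\epsilon^4)$, so $R=-2k\lambda_kn_0x_k+O(\epsilon^4)$. By eq.~(\ref{id}),
\[
E[\Psi]-E[\Psi_0]=\epsilon^2Nk(p-p_c)+O(\epsilon^4),
\]
which is negative for small $\epsilon$ when $p<p_c$.

In the Thomas-Fermi limit we expand around $\Psi_*$, and quantize the spin along $\vec f$ at each point. By eq.~(\ref{texture}), $h_*=V+g_6n_*-3|\vec f|-\mu$ is non-negative and vanishes inside the cloud. Identity (\ref{id}) holds with $\hat h$, $p+b_z$, $\vec b_\perp$ and $n_0$ replaced by $h_*$, $|\vec f|$, $0$ and $n_*$. As $Q$ is rotationally invariant, eq.~(\ref{local}) applies in the local frame and gives
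\[
E[\Psi]-E[\Psi_*]\ge\int(|\vec f|-\lambda n_*)K .
\]
So eq.~(\ref{TF}) is sufficient. If it fails on a set $\Omega$ of positive volume, we transfer a fraction $\epsilon^2$ of the atoms there to the local level $j$. The energy changes by $\epsilon^2j\int_\Omega n_*(|\vec f|-\lambda n_*)+O(\epsilon^4)<0$, so it is also necessary.

\subsection{Reduction of the local inequality}

The conditions (\ref{hyp}) which involve $g_d$ are strict, so they persist when $g_d$ is increased by a small $\kappa$. It is therefore enough to prove eq.~(\ref{local}) with $\kappa=0$ whenever they hold.

We may also assume $H\ge27G/2$. To see this, take the axis along $\vec s$ and write
\[
\Theta=2\psi_0\psi_6-2\psi_1\psi_5+2\psi_2\psi_4-\psi_3^2 .
\]
The plane vectors $(2\sqrt{x_kx_{6-k}},|x_k-x_{6-k}|)$, $k=0,1,2$, and $(x_3,0)$ have total length $n$. The components of their sum are at least $|\Theta|$ and $|\vec s|/3$. Hence $|\Theta|^2\le n^2-|\vec s|^2/9$. If $\eta=27G/2-H>0$, the replacement
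\[
(c_0,c_1,H)\to(c_0-\eta,\ c_1+\eta/9,\ H+\eta)
\]
can thus only lower $Q$. It leaves $g_6$, $G$, $\lambda=\lambda_6$ and $\delta=0$ unchanged, and preserves eq.~(\ref{hyp}).

We now have $\lambda=\lambda_5$ and $\delta=2H-27G\in[0,21G]$, while eq.~(\ref{hyp}) implies $\Lambda>12G$. Using $|\vec\sigma|^2=|\vec s|^2+6n_0(K-3n)+9n_0^2$, we rewrite eq.~(\ref{local}) as $Q'-2n_0e+g'n_0^2\ge0$, where
\[
Q'=Q-g_d|\vec s|^2,\qquad e=g'n-\Lambda K+\delta x_6 .
\]
Only $e$ changes under spin rotations. It is thus enough to show $Q'\ge e^2/g'$ in the orientation which maximizes $e$. Write $e=\Psi^\dagger\hat e\Psi$. In that orientation $\Psi^\dagger[\hat e,S_+]\Psi=0$, that is,
\begin{equation}
\tau_0+\tau_1+\tau_2+\tau_3+\tau_4+\rho\,\tau_5=0,
\label{constraint}
\end{equation}
with $\tau_k=\sqrt{(k+1)(6-k)}\,\psi_k\psi_{k+1}^*$ and $\rho=1-\delta/\Lambda\in[-3/4,1]$.

The coefficient of $|\vec s|^2$ in $Q'$ is $c=\Lambda/3+2G>0$, and $g'=c_0+9c$. From $|\vec s|^2\ge(K-3n)^2$ and $0\le\delta x_6\le\Lambda K$ we obtain
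\begin{multline*}
Q'-e^2/g'\ge77GP_4+H|\Theta|^2-12GnK\\
-2\delta nx_6+(c-\Lambda^2/g')K^2 .
\end{multline*}
By eq.~(\ref{hyp}), $c-\Lambda^2/g'>6G$. In units where $G=1$, it remains to prove that
\begin{multline}
W=77P_4+H|\Theta|^2+6K^2-12nK\\-(4H-54)\,nx_6\ \ge0
\label{W}
\end{multline}
for $27/2\le H\le24$, under the constraint (\ref{constraint}).

\subsection{Positivity of $W$}

With $z_{ij}=\psi_i\psi_j$, the Clebsch-Gordan coefficients give
\begin{align}
77P_4={}&7|\sqrt{12}z_{02}-\sqrt5z_{11}|^2+7|\sqrt{18}z_{03}-2z_{12}|^2\nonumber\\
&+|\sqrt{108}z_{04}+\sqrt6z_{13}-\sqrt{20}z_{22}|^2\nonumber\\
&+|\sqrt{60}z_{05}+8z_{14}-\sqrt{30}z_{23}|^2\nonumber\\
&+2|3z_{06}+7z_{15}+z_{24}-3z_{33}|^2+\dots
\label{CG}
\end{align}
The dots stand for the images of the first four squares under $k\to6-k$. We keep the images of the first two and drop the other two, which can only lower $W$. Expanding then gives terms in $x_ix_j$ and sixteen interference terms. Over the whole range of $H$, the coefficient of $x_ix_j$ ($i\le j$) is at least
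\[
\begin{array}{c|ccccccc}
 &0&1&2&3&4&5&6\\ \hline
0&0&-12&60&90&60&0&0\\
1& &29&16&-6&52&140&-54\\
2& & &20&42&80&36&6\\
3& & & &49&60&84&192\\
4& & & & &48&160&210\\
5& & & & & &125&282-4H\\
6& & & & & & &102
\end{array}
\]

Each interference term has the form $2\gamma\,\mathrm{Re}(z_{ij}z_{kl}^*)$. We bound the modulus of seven of them by the inequality between arithmetic and geometric means:
\[
\begin{array}{c|c|l}
ij,kl&|\gamma|&\text{upper bound}\\ \hline
04,13&\sqrt{648}&13x_0x_3+50x_1x_4\\
04,22&\sqrt{2160}&10x_0x_2+80x_2x_4\\
 & &\quad+\,28x_0x_4+20x_2^2\\
05,14&\sqrt{3840}&32x_0x_4+120x_1x_5\\
05,23&\sqrt{1800}&50x_0x_3+36x_2x_5\\
06,24&6+4H\le102&50x_0x_2+210x_4x_6\\
06,33&18+2H\le66&23x_0x_3+192x_3x_6\\
15,33&|2H-42|\le15&20x_1x_5+12x_3^2
\end{array}
\]
The second bound uses $\sqrt{800}+\sqrt{560}>\sqrt{2160}$. In the others, the product of the two coefficients is at least $\gamma^2$. We subtract these bounds from the first table, together with the non-negative quantity
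\begin{multline*}
(3x_1-x_3)^2+9(x_1-3x_6)^2\\+36(x_3-x_4)^2+3(2x_4-5x_5)^2 .
\end{multline*}
The remaining coefficients of $x_kx_{k+1}$, for $k=0,\dots,5$, are $-12$, $16$, $42$, $132$, $220$ and $282-4H$. All the other coefficients are non-negative, and we discard those terms.

The six terms $x_kx_{k+1}$ and the nine remaining interference terms are quadratic in the $\tau_k$. Therefore $W\ge\sum_{i,j}C_{ij}\tau_i\tau_j^*$, with $C$ real and symmetric. Setting $t=2H/3-7\in[2,9]$, its diagonal is
\[
(-2,\ 8/5,\ 7/2,\ 11,\ 22,\ 40-t),
\]
and its non-zero entries above the diagonal are
\begin{gather*}
C_{01}=C_{02}=C_{35}=C_{45}=-7,\\
C_{05}=-t,\qquad C_{12}=-1,\qquad C_{13}=-4,\\
C_{14}=(7-2H)/5,\qquad C_{23}=-(3+H)/6 .
\end{gather*}

We now eliminate $\tau_0$ with eq.~(\ref{constraint}). Let $X=\tau_1+\tau_2$ and $Y=\tau_3+\tau_4$. The terms containing $\tau_5$ are
\[
\zeta|\tau_5|^2+2\,\mathrm{Re}\,[\tau_5^*(\alpha X+\beta Y)],
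\]
with $\alpha=t+5\rho$, $\beta=t-7-2\rho$ and $\zeta=40-t+2t\rho-2\rho^2$. Their sum is at least $-5|X|^2-2|Y|^2$, provided that $\zeta-\alpha^2/5-\beta^2/2\ge0$. This expression is concave in $\rho$ and in $t$ separately. At the corners $(\rho,t)=(1,2)$, $(1,9)$, $(-\frac34,2)$ and $(-\frac34,9)$ it equals $5.7$, $7.8$, $27.1$ and $4.7$ to one decimal, so it is positive throughout.

What is left is a form in $(\tau_1,\dots,\tau_4)$ with matrix
\[
\begin{pmatrix}
\frac{43}5&6&1&\frac{32-2H}5\\[3pt]
6&\frac{21}2&\frac{27-H}6&5\\[3pt]
1&\frac{27-H}6&7&-4\\[3pt]
\frac{32-2H}5&5&-4&18
\end{pmatrix}.
\]
To one decimal, its Gaussian pivots are $(8.6,6.3,6.5,10.8)$ at $H=27/2$ and $(8.6,6.3,6.9,6.8)$ at $H=24$. The matrix is affine in $H$, and is therefore positive definite on the whole interval. This proves eq.~(\ref{W}), and with it eqs.~(\ref{local}) and (\ref{main}).

\end{document}
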